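\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\rk}{rk}
\def\cG{{\mathcal G}}

\begin{document}
\centerline{\Large\bf MINORS OF HIGHLY CONNECTED GRAPHS}
\medskip
\centerline{\Large\bf OF LARGE PATH-WIDTH}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For every $k\ge1$ we describe $k$ classes of graphs such that, if one graph is chosen from each class, then every $k$-connected graph of sufficiently large path-width has one of the chosen graphs as a minor. The cases $k=1$ and $k=2$ are the excluded forest theorem and the theorem of Dang and Thomas. Our list is exact for $k$-connected sets. A second list determines, up to an additive error of $13$ and for every graph $H$, the least connectivity $g(H)$ at which the graphs with no $H$ minor have bounded path-width. In particular, if deleting $\tau$ vertices makes $H$ a forest, then $g(H)\le2\tau+13$. This answers a question of Marshall and Wood.
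\end{abstract}

\section{Introduction}

Our graphs are finite. Parallel edges are irrelevant to the results, and we tolerate them when they arise in a proof. An {\em $H$ minor} of $G$ is a copy of $H$ obtained from a subgraph of $G$ by contractions. The connected subgraph contracted to a vertex of $H$ is the {\em node} of that vertex. A {\em tree-decomposition} $(T,Y)$ of $G$ assigns a {\em bag} $Y_t\subseteq V(G)$ to each vertex $t$ of a tree $T$, so that every edge lies in a bag and the bags containing any given vertex form a non-null subtree. Its {\em width} is the largest size of a bag minus one. The least possible width is the {\em tree-width} of $G$. Requiring $T$ to be a path gives {\em path-decompositions} and {\em path-width}. For $X\subseteq V(G)$ we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and we call $X$ {\em connected} if $G[X]$ is connected. A {\em $j$-fan} from $v$ to $X$ consists of $j$ paths from $v$ to $X$ that pairwise share only $v$. The complete binary tree of height $h$ is denoted by $CT_h$.

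The following two theorems are due to Robertson and Seymour~\cite{GM5,GM1}.

\begin{theorem}\label{thm:grid}
If $H$ is planar, then the graphs with no $H$ minor have bounded tree-width.
\end{theorem}

\begin{theorem}\label{thm:forest}
If $H$ is a forest, then the graphs with no $H$ minor have bounded path-width.
\end{theorem}

Seymour asked for the counterpart of Theorem~\ref{thm:forest} for $2$-connected graphs. It was proved by Dang and Thomas~\cite{DT} and, independently, by Huynh, Joret, Micek and Wood~\cite{HJMW}.

\begin{theorem}\label{thm:two}
If $H_1$ can be made a forest by deleting one vertex and $H_2$ is outerplanar, then the $2$-connected graphs with no $H_1$ minor and no $H_2$ minor have bounded path-width.
\end{theorem}

Dang~\cite{Dang} obtained analogous results for $3$-connected and $4$-connected graphs. We treat every connectivity. To {\em peel} a plane graph is to delete all vertices incident with its unbounded face. For $m\ge1$, a plane graph has {\em depth at most $m$} if peeling it $\lfloor m/2\rfloor$ times leaves a forest when $m$ is odd, and leaves nothing when $m$ is even. Thus depth at most one means a forest, depth at most two means an outerplanar drawing, and Halin graphs have depth at most three. Let $\cG(m,c)$ be the class of graphs obtained from a plane graph of depth at most $m$ by adding at most $c$ vertices, which may be joined to each other and to vertices on the unbounded face. Our first main result is the following.

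\begin{theorem}\label{thm:A}
Let $k\ge1$, and let $H_m\in\cG(m,k-m)$ for $m=1,2,\ldots,k$. Then there is an integer $p$ such that every $k$-connected graph of path-width at least $p$ has an $H_m$ minor for some $m$.
\end{theorem}

For $k=1,2$ this is Theorems~\ref{thm:forest} and~\ref{thm:two}. The proof gives an exact characterization. A set $S\subseteq V(G)$ is {\em $k$-connected in $G$} if every two subsets of $S$ of the same size $j\le k$ are joined by $j$ disjoint paths. Geelen and Joeris~\cite{GJ} found the minors forced by a $k$-connected set of large cardinality. We find those forced by a $k$-connected set of large path-width. Following Hodor, La, Micek and Rambaud~\cite{HLMR}, let $\pw(G,S)$ be the least width of a path-decomposition of a graph $G[X]$ such that $S\subseteq X$ and the neighbors of each component of $G\backslash X$ lie in a single bag. Then $\pw(G,V(G))$ is the path-width of $G$, and $-1\le\pw(G,S)<|S|$.

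\begin{theorem}\label{thm:exact}
Let $k\ge1$ and let $\mathcal C$ be a minor-closed class. Then $\pw(G,S)$ is bounded over all $G\in\mathcal C$ and all $k$-connected sets $S$ in $G$ if and only if $\mathcal C$ includes none of the classes $\cG(1,k-1),\cG(2,k-2),\ldots,\cG(k,0)$.
\end{theorem}

When the whole graph is $k$-connected one can expect more, because for $k\ge6$ the class $\cG(k,0)$ has no $k$-connected member. For $h\ge2$ let $U_h(c,d)$ consist of $CT_h$, of $c$ further vertices, and of $d$ further disjoint cycles of length $2^h$, where the $x$th leaf from the left is joined to all $c$ vertices and to the $x$th vertex of every cycle. Our second main result is the following.

\begin{theorem}\label{thm:B}
For all $k\ge0$ and $h\ge2$ there is an integer $p$ such that every $(k+14)$-connected graph of path-width at least $p$ has a $U_h(c,d)$ minor for some $c,d\ge0$ with $c+2d=k$.
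\end{theorem}

Conversely, if $c+2d=k$, then the graphs $U_h(c,d)$ have $(k+1)$-connected minors of unbounded path-width (Lemma~\ref{lem:U}). So this list is exact up to an additive constant in the connectivity.

Marshall and Wood~\cite{MW} asked for which $k$ and $H$ the $k$-connected graphs with no $H$ minor have bounded path-width. Let $g(H)$ be the least such $k$, and let $\tau(H)$ be the least number of vertices whose deletion makes $H$ a forest. They observed that $g(H)\ge\tau(H)+1$ unless $H$ is a forest, and asked whether $g(H)$ is bounded above by any function of $\tau(H)$. A theorem of B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} gives a bound that is linear in the vertex cover number of $H$. Let $\gamma(H)$ be the least $k\ge1$ such that, whenever $c+2d=k-1$, the graph $H$ is a minor of $U_h(c,d)$ for some $h$.

\begin{theorem}\label{thm:g}
If $H$ is not a forest, then $\gamma(H)\le g(H)\le\gamma(H)+13$. Moreover,
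\begin{itemize}
\item[\rm(i)] $g(H)\le2\tau(H)+13$,
\item[\rm(ii)] if $H$ has no $K_t$ minor, then $g(H)\le\tau(H)+C_t$, where $C_t$ depends only on $t$, and
\item[\rm(iii)] if $H$ has a vertex cover of size $a$, then $g(H)\le a+14$.
\end{itemize}
\end{theorem}

By (ii), the lower bound of Marshall and Wood is correct up to an absolute additive constant for all planar graphs. By (iii), $g(K_{a,n})\le a+14$, to be compared with the bound $2a+1$ anticipated in~\cite{MW}. We do not claim that the constant $13$, or the factor $2$ in (i), is best possible. Some error term is needed: we shall see that $\gamma(K_{3,7})\le4$, whereas $6$-connected triangulations of the torus show that $g(K_{3,7})\ge7$.

The plan of the proofs is as follows. If the tree-width is bounded, then we begin, as in~\cite{DT}, with a binary tree of nested, linked separations of equal order. Where three of them meet, a lemma of Hind and Oellermann~\cite{HO} replaces the graph between them by disjoint tripods and paths. This takes the place of the case analysis in~\cite{DT}, and it loses no connectivity. The tripods assemble into trees, and the paths assemble into strands that visit all the leaves in order. We then regard the nodes of the desired minor as tokens travelling along the strands. Tokens were used for linkage problems by Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan~\cite{FKMPW}. The point here is that large path-width supplies a stack on which any number of tokens can wait. This suffices for Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} we show that high connectivity allows two tokens to be exchanged next to the stack, so that all tokens can be permuted.

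Section~\ref{sec:g} derives Theorem~\ref{thm:g} from Theorem~\ref{thm:B}. Section~\ref{sec:cascades} finds the nested separations, Section~\ref{sec:frames} converts them into a structure called a frame, and Section~\ref{sec:A} proves Theorems~\ref{thm:A} and~\ref{thm:exact}. Since the graphs $U_h(c,d)$ need not be planar, Theorem~\ref{thm:B} also requires frames in graphs of large tree-width. These are constructed in Section~\ref{sec:tangle}. Section~\ref{sec:rich} provides the exchange, and Section~\ref{sec:B} completes the proof.

\section{Proof of Theorem~\ref{thm:g}}\label{sec:g}

This section studies the minors of $U_h(c,d)$ and deduces Theorem~\ref{thm:g} from Theorem~\ref{thm:B}. The first definition and lemma are used throughout the paper.

\begin{definition}
A {\em pattern} is a forest drawn without crossings in a closed half-plane, meeting the boundary line only in vertices of degree at most one. These vertices are its {\em feet}, and they are ordered from left to right. A {\em subpattern} is obtained by deleting vertices and edges, contracting edges not incident with feet, and suppressing vertices of degree two. We regard $CT_h$ as a pattern whose feet are its leaves.
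\end{definition}

Every pattern is a subpattern of $CT_h$ for all large $h$. To see this, subdivide its edges, extend it to a tree all of whose leaves are feet, and split the vertices of degree more than three.

\begin{lemma}\label{lem:glue}
Let $h\ge-1$, let $S,X\subseteq V(G)$, and let $G[X]$ have a path-decomposition with bags of size at most $w$. Suppose that every component $D$ of $G\backslash X$ has all its neighbors in one bag and satisfies $\pw(D,S\cap V(D))\le h$. Then $\pw(G,S)\le h+w$.
\end{lemma}

\begin{proof}
For each $D$ choose a bag $Y$ containing its neighbors. Insert after $Y$ the bags of an optimal decomposition for $D$, each enlarged by $Y$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $c,d\ge0$, and let $\mathcal U$ be the class of all minors of the graphs $U_h(c,d)$, $h\ge2$.
\begin{itemize}
\item[\rm(i)] $\mathcal U$ contains $(c+2d+1)$-connected graphs of arbitrarily large path-width.
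\item[\rm(ii)] $K_{c+2d,n}\in\mathcal U$ for every $n$.
\item[\rm(iii)] Let $Z\subseteq X\subseteq V(H)$. If $H\backslash X$ is a forest, $|Z|\le c$ and $\pw(H\backslash Z,X-Z)<d$, then $H\in\mathcal U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a pattern with $n\ge3$ feet. Add $c$ vertices, called hubs, and $d$ disjoint cycles of length $n$. For each position $x$, make a clique of the $x$th foot, the hubs, and the $x$th vertices of the cycles. The resulting graph belongs to $\mathcal U$. Indeed, insert $\binom{c+d}2$ isolated feet after each foot of $F$, and find the enlarged pattern in $CT_h$. Use each extra foot to create one missing edge, and then shorten the cycles.

(i) If $d=0$, take $CT_l$ together with $c$ vertices adjacent to all others. Otherwise let $F$ be $CT_l$ with $d(c+2d+1)$ pendant feet at every vertex. Cut the $i$th cycle into arcs of $d$ vertices, starting at the positions congruent to $i$ modulo $d$. Contract every arc, and contract the feet into the tree. The arcs now form the $d$th power of a cycle, so the arcs and hubs induce a $(c+2d)$-connected graph. Every arc and hub has a neighbor in the tree, and every vertex of the tree is adjacent to more than $c+2d$ arcs. Delete at most $c+2d$ vertices. If none is in the tree, then the tree connects what remains. Otherwise the remaining arcs and hubs do so.

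(ii) Let $F$ consist of $n$ nested edges. Contract each of them, and contract each cycle to two vertices, one for the left ends and one for the right ends.

(iii) Map $Z$ to the hubs, and take a path-decomposition as in the definition of $\pw(H\backslash Z,X-Z)$. Reserve a long interval of positions for each bag, in order. Since interval graphs are perfect, the vertices in the bags can be represented by disjoint arcs of the $d$ cycles, each spanning the intervals of its bags. Every remaining component is a tree. Put it in $F$, giving each of its vertices a pendant foot in the interval of a bag that contains the neighbors of the component in $H\backslash Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}, assuming Theorem~\ref{thm:B}]
Theorem~\ref{thm:B} gives $g(H)\le\gamma(H)+13$. Since $H$ is not a forest, $\gamma(H)\ge2$. Hence there are $c,d$ with $c+2d=\gamma(H)-2$ such that no $U_h(c,d)$ has an $H$ minor, and Lemma~\ref{lem:U}(i) gives $g(H)\ge\gamma(H)$.

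A graph with a vertex cover of size $a$ is a minor of $K_{a,n}$ for large $n$. So $\gamma(H)\le a+1$ by Lemma~\ref{lem:U}(ii), which proves (iii).

Let $H\backslash X$ be a forest, where $|X|=\tau=\tau(H)$. Given $c$ and $d$, choose $Z\subseteq X$ of size $\min\{c,\tau\}$, and let $r=|X-Z|$. If $c+2d=2\tau-1$, then $c+d\ge\tau$, and so $r\le d$. By Lemma~\ref{lem:U}(iii), $\gamma(H)\le2\tau$. This proves (i).

For (ii) we use the theorem of Demaine and Hajiaghayi~\cite{DH} that a graph with no $K_t$ minor and no $n\times n$ grid minor has tree-width $O_t(n)$. That grid has $\lfloor n/2\rfloor^2$ disjoint cycles. So if $r\ge1$, then $H\backslash Z$ has a tree-decomposition with bags of size at most $C\sqrt r$, where $C$ is an integer depending only on $t$. Deleting a suitable bag leaves at most $r/2$ vertices of $X$ in each component. Repeating the argument in the components and applying Lemma~\ref{lem:glue}, we obtain $\pw(H\backslash Z,X-Z)<4C\sqrt r$. If $c+2d=\tau+16C^2$, then either $r=0$ or $d=(r+16C^2)/2\ge4C\sqrt r$. Hence $\gamma(H)\le\tau+16C^2+1$ by Lemma~\ref{lem:U}(iii).
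\end{proof}

\section{Cascades}\label{sec:cascades}

The main result of this section, Lemma~\ref{lem:cascade}, produces a variant of the cascades of~\cite{DT}. We name the vertices of $CT_h$ by $0$-$1$ words, so that the left and right children of $t$ are $t0$ and $t1$. Every vertex counts as its own descendant.

\begin{definition}
A {\em cascade} of height $h$ and size $s\ge1$ in $G$ consists of a set $I\subseteq V(G)$ and connected sets $C_t$, $t\in V(CT_h)$, with the following properties. Each $N(C_t)$ is the disjoint union of $I$ and a set $X_t$ of size $s$. Writing $D_t=C_t\cup X_t$, for every $t$ that is not a leaf,
\begin{itemize}
\item[(C1)] $D_{t0}$ and $D_{t1}$ are disjoint subsets of $C_t$,
\item[(C2)] for $i=0,1$ there are $s$ disjoint paths from $X_t$ to $X_{ti}$ in $G[D_t-C_{ti}]$, and
\item[(C3)] some component of the {\em torso} $G[D_t-C_{t0}-C_{t1}]$ meets all of $X_t,X_{t0},X_{t1}$.
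\end{itemize}
\end{definition}

In the next two lemmas $G$ has tree-width less than $w$, $S\subseteq V(G)$, and $\mu(C)=\pw(G[C],S\cap C)$. The function $\mu$ is monotone under inclusion. A {\em region} is a connected set with at most $2w$ neighbors.

\begin{lemma}\label{lem:split}
Let $C$ be a region with $\mu(C)\ge7w^2$, and let $x\in C\cup N(C)$. Then there are disjoint regions $C^0,C^1\subseteq C-\{x\}$ such that, for $i=0,1$, we have $\mu(C^i)\ge\mu(C)-7w^2$, and some path from $x$ to $C^i$ in $G[C\cup\{x\}]$ avoids $C^{1-i}$.
\end{lemma}

\begin{proof}
Let $G'=G[C\cup\{x\}]$. By a theorem of Oporowski, Oxley and Thomas~\cite{OOT} (property (W6) in~\cite[Lemma~3.3]{DT}), $G'$ has a tree-decomposition $(T,Y)$ of width less than $w$ such that, for every edge $tt'$ of $T$, any two vertices of $Y_t\cap Y_{t'}$ are joined by a path whose internal vertices occur only in bags on the side of $t$. It follows that deleting any one component of $G'\backslash Y_t$ from $G'$ leaves a connected graph.

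Root $T$ at a vertex whose bag contains $x$. Call a component of $G'\backslash Y_t$ {\em heavy at $t$} if it meets only bags of proper descendants of $t$ and has $\mu$-value at least $\mu(C)-w$. By Lemma~\ref{lem:glue}, deleting the bags along any path of $T$ that starts at the root leaves a component that is heavy at a vertex of this path. Choose $t$ as far from the root as possible such that some component $E^0$ is heavy at $t$. Let $t'$ be the child of $t$ in the direction of $E^0$. Deleting the bags from the root to $t'$ leaves a heavy component $E^1$. It is not heavy at $t'$, and so it is disjoint from $E^0$. Neither contains $x$, and $G'\backslash E^{1-i}$ contains a path from $x$ to $E^i$.

The set $E^i$ has at most $3w$ neighbors in $G$. In a rooted tree-decomposition of $G$ of width less than $w$, mark a bag containing each of them, and close the marking under least common ancestors. The union $X$ of the marked bags has at most $6w^2$ vertices, and every component of $G\backslash X$ has its neighbors in at most two bags. So every component of $G[E^i-X]$ is a region. By Lemma~\ref{lem:glue} one of them, $C^i$, has $\mu(C^i)\ge\mu(E^i)-6w^2$. The path from $x$ can be continued to $C^i$ inside $E^i$.
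\end{proof}

\begin{lemma}\label{lem:cascade}
For all $w,h,n$ there is $p$ such that if $\pw(G,S)\ge p$, then $G$ has a cascade of height $h$ and some size $s$ with $s+|I|\le2w$, in which every $C_t$ contains at least $n$ vertices of $S$.
\end{lemma}

\begin{proof}
Let $L_{4w+1}=0$, and let $L_j=(h+1)(7w^2+(2w+1)L_{j+1})$ for $j=4w,\ldots,0$. Put $p=n+7w^2+\sum_j L_j$. A {\em constraint} is a pair $(e,I)$ with $e\ge0$ an integer and $I\subseteq V(G)$. Its {\em weight} is $e+|I|$, and a region $C$ {\em obeys} it if $|N(C)|\ge e$ and $I\subseteq N(C)$.

Choose $j$ maximum such that there are a region $C^*$ with $\mu(C^*)\ge p-\sum_{i<j}L_i$ and a constraint $(e,I)$ of weight $j$ that is obeyed by every region $C\subseteq C^*$ with $\mu(C)\ge\mu(C^*)-L_j$. Call these regions $C$ {\em eligible}. A component of $G$ shows that $j=0$ is possible, and no region obeys a constraint of weight greater than $4w$. Let $s=e-|I|$.

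By the maximality of $j$, given an eligible region $C$ and a constraint of weight $j+1$, we can find a region inside $C$ that violates the constraint, while decreasing $\mu$ by at most $L_{j+1}$. Apply this successively to $(e,I\cup\{v\})$ for all $v\in N(C)-I$, and then to $(e+1,I)$. Provided that the regions stay eligible, we obtain $C'\subseteq C$ with
\[
|N(C')|=e,\qquad I\subseteq N(C'),\qquad N(C')-I\subseteq C.
\]
We call this {\em cleaning} $C$. It decreases $\mu$ by at most $(2w+1)L_{j+1}$.

Apply Lemma~\ref{lem:split} to $C^*$, clean one of the two regions, and assign the result to the root of $CT_h$. It is a proper subset of the connected set $C^*$, which is disjoint from $I$, and so $s\ge1$. Given $C_t$, apply Lemma~\ref{lem:split} with some $x\in X_t$, and clean the two regions to obtain $C_{t0}$ and $C_{t1}$. By the choice of $L_j$ all regions encountered are eligible. Cleaning gives (C1), and the two paths from $x$ give (C3).

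If (C2) fails, then a set $F$ of fewer than $s$ vertices separates $X_t$ from $X_{ti}$ in $G[D_t-C_{ti}]$. The component of $G[D_t-F]$ containing $C_{ti}$ is then an eligible region with all its neighbors in $F\cup I$. It violates $(e,I)$, a contradiction. Finally, $|S\cap C_t|>\mu(C_t)\ge n$.
\end{proof}

A {\em tube} of width $s$ and length $\ell$ is a graph on $\{1,\ldots,s\}\times\{0,\ldots,\ell+1\}$ in which each {\em rail} $(i,0),(i,1),\ldots,(i,\ell+1)$ is a path, and each of the layers $\{1,\ldots,s\}\times\{j\}$ with $1\le j\le\ell$ is connected. Layer $0$ is the {\em mouth} and layer $\ell+1$ is the {\em base}. If fewer than $\ell$ vertices are deleted, then some connected layer survives and joins all surviving rails. So Menger's theorem gives the following.
\begin{itemize}
\item[(T)] Any two disjoint subsets of the mouth of the same size $b\le\ell$ are joined by $b$ disjoint paths that avoid the rest of the mouth.
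\end{itemize}

\begin{lemma}\label{lem:tube}
Consider a cascade of size $s$, let $\ell\ge1$, and let $t$ be at distance more than $s\ell$ from the leaves.
\begin{itemize}
\item[\rm(i)] For some descendant $u$ of $t$ at distance less than $s$, one component of $G[D_t-C_u]$ includes $X_t$.
\item[\rm(ii)] For some descendant $t'$ of $t$, the graph $G[D_t-C_{t'}]$ has as a minor a tube of length $\ell$ with mouth $X_t$ and base $X_{t'}$, obtained without contracting edges incident with these two sets.
\end{itemize}
\end{lemma}

\begin{proof}
For every descendant $u$ of $t$, the paths of (C2) concatenate to $s$ disjoint paths from $X_t$ to $X_u$ in $G[D_t-C_u]$. So a component of this graph meets $X_t$ if and only if it meets $X_u$. Suppose there are at least two such components. Let $x\in X_u$ lie in the component given by (C3) at $u$, and let $y\in X_u$ lie in a different component of $G[D_t-C_u]$ from $x$. Since $D_u$ is connected, the component of the torso at $u$ that contains $y$ meets $X_{u0}$ or $X_{u1}$, say the former. Then $x$ and $y$ are joined, through $D_{u0}$, by a path in $G[D_u-C_{u1}]$. Thus replacing $u$ by $u1$ reduces the number of components. Starting from $u=t$ we obtain (i).

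For (ii), let $t_1$ be a child of $t$. For $j=1,\ldots,\ell$ let $u_j$ be given by the argument for (i) applied to $t_j$, and let $t_{j+1}$ be a child of $u_j$. Put $t'=t_{\ell+1}$. The graphs $G[D_{t_j}-C_{u_j}]$ are disjoint. Each has a component that meets every one of the $s$ paths from $X_t$ to $X_{t'}$ in a subpath. Contract this component to $s$ vertices, one for each subpath, and shorten the remaining parts of the paths to edges.
\end{proof}

\section{Frames}\label{sec:frames}

The main result of this section, Lemma~\ref{lem:frame}, turns a cascade into a frame. A frame resembles a necklace of Geelen and Joeris~\cite{GJ} with a pattern attached.

\begin{definition}
Let $F$ be a pattern with $n$ feet. A {\em frame} of {\em width} $b$ with $c$ {\em hubs} and {\em crown} $F$ is a graph consisting of
\begin{itemize}
\item disjoint connected graphs $B_1,\ldots,B_n$, the {\em beads};
\item $b$ disjoint paths, the {\em strands}, each formed from non-null paths in $B_1,\ldots,B_n$ joined in this order by single edges;
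\item $c$ further vertices, the hubs, each with a neighbor in every bead; and
\item a copy of $F$ whose $x$th foot lies in $B_x$, and which is otherwise disjoint from the above.
\end{itemize}
The first and last vertices of the strands in a bead are its {\em entries} and {\em exits}. Together with the foot, they are the {\em terminals} of the bead.

A bead $B$ in a frame of width $q$ is {\em rich} if its $2q+1$ terminals are distinct, its foot lies on no strand, and there is a set $Z\subseteq V(B)$ containing the terminals such that $|V(B)|\ge30q|Z|$ and every vertex of $B\backslash Z$ has, in $B$, both a $(2q+7)$-fan to $Z$ and a $(2q+1)$-fan to the terminals. A {\em $k$-frame of height $h$} is a frame with crown $CT_h$, width $q\le k$ and $c$ hubs such that $c+2q\ge k-8$ and, if $q>0$, all beads are rich.
\end{definition}

If $F'$ is a subpattern of the crown, then we obtain a frame with crown $F'$ as a minor by discarding the other beads, except for the strands through them, and shortening the strands.

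All our rich beads arise as follows. Let $B$ be the union of a connected graph, the {\em core}, and a tube of width $s$ and length $\ell\ge2q+1$ that meets the core precisely in its base. Let the terminals be distinct vertices of the mouth, and route the strands by (T).
\begin{itemize}
\item[(R)] If the core has at least $30qs(\ell+2)$ vertices, and each of its vertices outside the base has a $(2q+7)$-fan to the base within the core, then $B$ is rich.
\end{itemize}
To see this, let $Z$ be the vertex-set of the tube and let $v\notin Z$. Extend the fan from $v$ along the rails, and delete at most $2q$ vertices other than $v$. One extended path, one connected layer and one rail starting at a terminal survive. So the second fan exists by Menger's theorem.

A {\em matching pattern} is a pattern all of whose vertices are feet. Its {\em closing feet} are the right ends of its edges. Let $M_0$ be empty, and let $M_{h+1}$ consist of two copies of $M_h$ side by side beneath one new edge. The edges of $M_{h+1}$ correspond to the vertices of $CT_h$. Every matching pattern is a subpattern of some $M_h$ in such a way that a foot is closing in the one if and only if it is closing in the other.

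An {\em embedding} of $CT_h$ in $CT_{h'}$ is a map $\phi$ such that $\phi(ui)$ is always a descendant of $\phi(u)i$. We need a well-known Ramsey property, which follows by an easy induction (compare \cite[Lemma~7.2]{DT}), and the reduction lemma of Hind and Oellermann~\cite{HO} (see also~\cite{CK}).

\begin{lemma}\label{lem:ramsey}
For all $h$ and $r$ there is $h'$ such that, for every $r$-coloring of $V(CT_{h'})$, some embedding of $CT_h$ has a monochromatic image, and some embedding of $CT_h$ maps all leaves to leaves of one color.
\end{lemma}

\begin{lemma}\label{lem:HO}
Let $T$ be a stable set in a graph, no two members of which can be separated by deleting fewer than $s$ vertices outside $T$. Then every edge with no end in $T$ can be either deleted or contracted so that this property is retained.
\end{lemma}

\begin{lemma}\label{lem:junction}
In a cascade of size $s$, the torso at $t$ contains the following pairwise disjoint subgraphs, for some $a,b$ with $a+2b=s$: $a$ connected graphs each meeting all of $X_t,X_{t0},X_{t1}$, and $b$ paths between each two of these three sets.
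\end{lemma}

\begin{proof}
Add vertices $z,z_0,z_1$ to the torso, with neighborhoods $X_t,X_{t0},X_{t1}$, respectively. In the paths of (C2) from $X_t$ to $X_{t0}$, any visit to $C_{t1}$ can be replaced by a visit to $z_1$. So fewer than $s$ vertices of the torso cannot separate $z$ from $z_0$. The same holds for $z$ and $z_1$, and hence for $z_0$ and $z_1$. Apply Lemma~\ref{lem:HO} until every edge is incident with one of $z,z_0,z_1$. Each of these three vertices has at most $s$ neighbors, and at least $s$ of its neighbors are adjacent to another of the three. So the nodes of these neighbors cover $X_t\cup X_{t0}\cup X_{t1}$, and each node meets at least two of the three sets and has at most one vertex in each. If $a$ nodes meet all three sets, then counting shows that $(s-a)/2$ nodes meet precisely any given two.
\end{proof}

We call these $a$ connected graphs {\em tripods}. The paths from $X_t$ to $X_{t0}$, from $X_t$ to $X_{t1}$, and from $X_{t0}$ to $X_{t1}$ are the {\em left}, {\em right} and {\em cross links}, respectively.

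\begin{lemma}\label{lem:frame}
For all $k,w,h\ge1$ there is $p$ with the following property. Let $G$ have tree-width less than $w$, and let $S$ be a $k$-connected set in $G$ with $\pw(G,S)\ge p$.
\begin{itemize}
\item[\rm(i)] $G$ has as a minor a frame of width $b\le w$ with $c$ hubs, such that either the crown is $CT_h$ and $2b+1+c\ge k$, or the crown is $M_h$, $b\ge1$ and $2b+c\ge k$.
\item[\rm(ii)] If $G$ is $k$-connected, then $G$ has a $k$-frame of height $h$ as a minor.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cascade} there is a cascade of size $s$ with $s+|I|\le2w$, in which the height and the numbers $|S\cap C_t|$ are as large as we wish. Since there are $k$ disjoint paths from $S\cap C_0$ to $S\cap C_1$, we have $s+|I|\ge k$. We consider only vertices $t$ so far from the leaves that Lemma~\ref{lem:tube}, with $\ell=s$, applies to $t$ and to its children. At each of them fix tripods and links.

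We choose $s$ disjoint paths from $X_t$ to $X_{t0}$ in $G[D_t-C_{t0}]$ as follows. Take one path in each tripod, and take the left links. Then, by Lemma~\ref{lem:tube}(ii) and (T), join the right links to the cross links by disjoint paths in $G[D_{t1}]$ that avoid the tripods. Choose $s$ paths from $X_t$ to $X_{t1}$ symmetrically. Label the set $X_t$ at the root by $1,\ldots,s$, and propagate the labels downwards along the chosen paths. Let $A_t,L_t,R_t$ be the sets of labels of the vertices of $X_t$ that lie in tripods, left links and right links, respectively. By construction,
\begin{itemize}
\item[$(*)$] tripods, left links and right links join vertices with equal labels, and the cross links join the vertices of $X_{t0}$ with labels in $R_t$ to the vertices of $X_{t1}$ with labels in $L_t$.
\end{itemize}

For an embedding $\phi$ of a binary tree, the {\em neck} of a non-root vertex $u=vi$ is the graph $G[D_{\phi(v)i}-C_{\phi(u)}]$. The chosen paths concatenate to $s$ disjoint labelled paths across it. By Lemma~\ref{lem:tube}(i) we can embed a tree of large height so that, in every neck, these paths have positive length and lie in one component. If $A_{\phi(u)}=\emptyset$, then the neck of $u$ therefore contains a {\em chord}: a path, internally disjoint from the $s$ labelled paths, that joins a path with a label $\lambda\in L_{\phi(u)}$ to a path with a label $\rho\in R_{\phi(u)}$. By Lemma~\ref{lem:ramsey} we may pass to an embedding, still of large height, for which the partition $(A,L,R)$ and, if $A=\emptyset$, the labels $\lambda,\rho$ do not depend on $u$. Here we use that each new neck includes the old neck of the same vertex. Let $a=|A|$ and $b=|L|=|R|$, so that $a+2b+|I|\ge k$.

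The beads will be the graphs $G[D_{\phi(u)}]$ for the leaves $u$. The beads, the necks and the torsos at the remaining vertices $\phi(u)$ overlap only in the sets $X_t$ where one ends and the next begins. Let $u$ be a vertex that is not a leaf. By $(*)$, each cross link at $\phi(u)$ extends at one end, along necks and right links with a fixed label in $R$, to the last bead below $u0$. At the other end it extends, along necks and left links with a fixed label in $L$, to the first bead below $u1$. We call these extended paths {\em connectors}. They are pairwise disjoint, and $b$ of them run between each two consecutive beads. By (T) they can be joined inside the beads to form $b$ strands. Every vertex of $I$ is a hub.

Suppose $a\ge1$. For each label in $A$, the tripods and neck paths with this label contract to a binary tree with one leaf in each bead. Use one of these trees as the crown, and contract each of the others, without its leaves, to a hub. This gives (i) with $c=|I|+a-1$.

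Suppose $a=0$, so that $b\ge1$. Enlarge each bead along the connectors at it, up to the nearer ends of their cross links. The chord in the neck of a word $u$ containing both $0$ and $1$ now joins the first and the last bead below $u$. Keep the chords of the nonempty words that are concatenations of $01$'s and $10$'s and are not leaves. Their ends lie in distinct beads, and they form a pattern that has $M_h$ as a subpattern. This completes the proof of (i).

For (ii) we use the original beads. Put
\[
q=\max\bigl\{0,\ \min\{b-2,\ \lfloor(k-|I|-7)/2\rfloor\}\bigr\},\qquad c=|I|+\max\{a-1,0\}.
\]
Then $c+2q\ge k-8$. If $a\ge1$, take the crown and hubs as above. If $a=0$, then for each $u$ other than the root and the leaves, take the union of its chord and the paths labelled $\lambda$ and $\rho$ in its neck. Join it to the left child by the left link labelled $\lambda$, and to the right child by the right link labelled $\rho$. When the child is a leaf, continue across its neck to the bead. The part below the vertex $0$ yields a binary tree crown, which meets at most two connectors between any two consecutive beads.

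In either case keep $q$ connectors disjoint from the crown between each two consecutive beads. By Lemma~\ref{lem:tube}(ii), each bead has a minor consisting of a tube of length $s$ and a core $G[D_{t'}]$, and all hubs still have neighbors in it. Route $q$ strands through the tubes by (T). Since $G$ is $k$-connected and has vertices outside $D_{t'}\cup I$, each vertex of $C_{t'}$ has a $(k-|I|)$-fan to $X_{t'}$ in the core. If $q>0$, then $s\ge k-|I|\ge2q+7$. The cores are as large as we wish, and so the beads are rich by (R).
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:exact}}\label{sec:A}

We first describe universal graphs for the classes $\cG(m,c)$, and then find them in frames. Let $b\ge1$ and let $F$ be a pattern with $n$ feet. Take a grid with $b$ rows and $n$ columns, identify the vertices of the top row with the feet of $F$ in order, and add $c$ vertices adjacent to the whole bottom row. Denote the result by $W(F;b,c)$.

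\begin{lemma}\label{lem:universal}
Let $b\ge1$, $m\in\{2b,2b+1\}$ and $H\in\cG(m,c)$. Then $H$ is a minor of $W(F;b,c)$ for some pattern $F$, which is a matching pattern if $m=2b$.
\end{lemma}

\begin{proof}
Let $H_0$ be the plane part of $H$, and let $V_i$ be the set deleted by the $i$th peeling. Place a new vertex $o$ in the unbounded face, and let $V_0=\{o\}$. Every face is incident with at most two of the sets $V_i$, and these are consecutive. Every vertex of $V_i$, $i\ge1$, shares a face with a vertex of $V_{i-1}$. By drawing a star in each face we can therefore add new edges that form a plane tree $Q$ on $V_0\cup\cdots\cup V_b$, rooted at $o$, in which $V_i$ is at distance $i$ from $o$.

Work in the sphere, and remove a thin open disc around $Q$. What remains of $H_0$ is a forest, and is a matching if $m=2b$. Cutting the boundary circle next to $o$ makes it a pattern $F$. Each foot is the remnant of an end of an edge, and we say that it belongs to that end. Add an isolated foot next to each vertex of $Q\backslash o$, belonging to that vertex.

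For $v\in V_i$, $1\le i\le b$, the feet that belong to descendants of $v$ in $Q$ form an interval. Let the node of $v$ consist of this interval in the $i$th row from the bottom, together with the vertical paths from there up to the feet that belong to $v$ itself. These nodes are connected and disjoint, and $F$ supplies the remaining vertices and all edges of $H_0$. The nodes of $V_1$ meet the bottom row, and so are adjacent to the $c$ added vertices. Edges among the latter are obtained from extra columns.
\end{proof}

Consider a frame of width $b\ge1$. A {\em division} of a bead is a partition of its vertex-set into $b$ connected parts, the $i$th of which includes its intersection with the $i$th strand. Every bead has a division. The {\em contact graph} on $\{1,\ldots,b\}$ records which parts are adjacent, and it is connected. The {\em root} is the index of the part containing the foot. The contact graph and the root form the {\em type} of the divided bead.

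\begin{definition}
Let $\Gamma$ be a connected graph and let $\alpha,\alpha'\in V(\Gamma)$. Some {\em tokens} sit on distinct vertices of $\Gamma$ or on a {\em stack}. A {\em play} is a sequence of steps of the following kinds that starts and ends with an empty stack:
\begin{itemize}
\item {\em wait:} nothing moves;
\item {\em slide:} one token moves along a path of $\Gamma$ that contains no other token;
\item {\em push:} the token at $\alpha$ moves to the top of the stack;
\item {\em pop:} the top token of the stack moves to $\alpha'$, which must be vacant.
\end{itemize}
The {\em pattern of the play} has a foot for each step, and an edge from each push to the corresponding pop. It is a matching pattern.
\end{definition}

Suppose that a frame has one bead for each step, that its crown includes the edges of this pattern, that the beads of pops have root $\alpha'$, and that all other beads have type $(\Gamma,\alpha)$. In each bead, give each token the parts indexed by the vertices of $\Gamma$ that it visits in that step. A token that is alone on $\Gamma$ during a wait receives the whole bead. The set that a token receives during the play is its {\em trace}. The traces are disjoint. They are connected, by means of the strands and the edges of the crown. Two tokens that sit at adjacent vertices during a wait have adjacent traces, and the trace of a token that waits alone is adjacent to every hub. If one play is followed by another, then the two traces of each token are adjacent.

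\begin{lemma}\label{lem:play}
For every $b\ge1$ and every pattern $F$ there is $h$ such that every frame of width $b$ with $c$ hubs and crown $CT_h$ has a $W(F;b,c)$ minor. If $F$ is a matching pattern, then the same holds for the crown $M_h$.
\end{lemma}

\begin{proof}
Divide every bead. If the crown is $CT_h$, then by Lemma~\ref{lem:ramsey} we may assume that all beads have the same type $(\Gamma,\alpha)$, and we put $\alpha'=\alpha$. If it is $M_h$, then we may assume that the beads of closing feet have the same root $\alpha'$ and that all others have the same type $(\Gamma,\alpha)$. There are finitely many triples $(\Gamma,\alpha,\alpha')$. So we may choose the crown to be any pattern (respectively, matching pattern) that depends only on $F$ and this triple.

List $V(\Gamma)$ as $\alpha=\alpha_1,\ldots,\alpha_b$ and as $\alpha'=\alpha'_1,\ldots,\alpha'_b$ so that all initial segments are connected, using the same list if $\alpha=\alpha'$. Place token $i$ at $\alpha_i$. A {\em round} is the following play. For $i=1,\ldots,b-1$, with token $i$ at $\alpha$, slide token $i+1$ to a neighbor of $\alpha$ within $\{\alpha_2,\ldots,\alpha_{i+1}\}$, wait, push token $i$, and slide token $i+1$ to $\alpha$. Now token $b$ is alone. Wait, and slide it to $\alpha'_b$. Then, for $i=b-1,\ldots,1$, pop token $i$ and slide it to $\alpha'_i$. In a round the traces of consecutive tokens are adjacent, and the trace of token $b$ is adjacent to all hubs.

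A round permutes the positions by $\alpha_i\mapsto\alpha_i'$. Repeat its steps until all tokens are back in their original positions, and call the resulting play a {\em block}. Play one block for each foot of $F$, and insert into it a wait whose bead is to contain that foot. For a closing foot of a matching pattern this wait comes right after the first round, when token $1$ is at $\alpha'$. Otherwise it comes at the start of the block, when token $1$ is at $\alpha$. The stack is empty at these moments. So the crown we need is $F$ with matching patterns inserted before, between and after its feet. This is a pattern, and it is a matching pattern if $F$ is. The trace of token $i$ in the $x$th block serves as the node of the vertex in column $x$ and in the $i$th row from the top.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose first that $H_m\in\cG(m,k-m)$ is not in $\mathcal C$, for $m=1,\ldots,k$. Since $H_k$ is planar, Theorem~\ref{thm:grid} gives $w$ such that all members of $\mathcal C$ have tree-width less than $w$. Let $h$ be large. If $G\in\mathcal C$ has a $k$-connected set $S$ with $\pw(G,S)$ sufficiently large, then $G$ has a frame as in Lemma~\ref{lem:frame}(i). Let $m=2b+1$ if the crown is $CT_h$, and let $m=2b$ otherwise. Then $m+c\ge k$. The classes $\cG(m,c)$ increase with both parameters, and so $H_{\min\{m,k\}}\in\cG(m,c)$. If $b\ge1$, then this graph is a minor of $G$ by Lemmas~\ref{lem:universal} and~\ref{lem:play}. If $b=0$, then contracting the beads gives $U_h(c,0)$, and Lemma~\ref{lem:U}(iii) applies. Either way we have a contradiction.

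For the converse let $m+c=k$ and $b=\lfloor m/2\rfloor$. If $m$ is odd, start with $CT_h$ and let $S$ be its set of leaves. If $m$ is even, start with a maximal outerplanar graph containing $CT_h$, and let $S$ be its vertex-set. Surround this graph by $b$ concentric cycles of length $|S|$, the innermost having vertex-set $S$, and join them by $|S|$ disjoint radial paths. (If $b\le1$, then the radial paths are the single vertices of $S$.) Add $c$ vertices adjacent to the outer ends of all radial paths. The resulting graph $G$ is in $\cG(m,c)$.

Let $X$ be a set of fewer than $k$ vertices. Either $X$ misses one of the $c$ added vertices, or $m$ is odd and $X$ contains no internal vertex of the tree, or one of the cycles has at most one vertex in $X$. In each case the radial paths that avoid $X$ lie in one component of $G\backslash X$. Every subset of $S$ of size greater than $|X|$ meets such a path. By Menger's theorem, $S$ is $k$-connected.

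Finally, $G$ has a $CT_{\lfloor h/2\rfloor}$ minor in which every node meets $S$. In a decomposition witnessing $\pw(G,S)$, replace each bag by the set of nodes that meet it. This gives a path-decomposition of $CT_{\lfloor h/2\rfloor}$. So $\pw(G,S)$ tends to infinity with $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:exact} to the class of graphs with none of $H_1,\ldots,H_k$ as a minor, taking $S=V(G)$.
\end{proof}

\section{Large Tree-width}\label{sec:tangle}

The main result of this section, Lemma~\ref{lem:tangle}, is the counterpart of Lemma~\ref{lem:frame}(ii) for large tree-width. We begin with a standard recursive use of separators.

\begin{lemma}\label{lem:small}
For all $t$ and $0<\varepsilon\le1/8$ there is $r$ with the following property. If $G$ has no $K_t$ minor and $U_0\ne\emptyset$ satisfies $|N(U_0)|\le\varepsilon|U_0|/2$, then some nonempty $U\subseteq U_0$ satisfies $|U|\le r$ and $|N(U)|\le\varepsilon|U|$.
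\end{lemma}

\begin{proof}
Suppose that $|U|>r$ and $|N(U)|\le\varepsilon|U|$, and let $W=U\cup N(U)$. By the theorem of Alon, Seymour and Thomas~\cite{AST}, $W$ has a partition $(W_1,W_2,Z)$ with $|Z|\le t^{3/2}|W|^{1/2}$, $|W_i|\le2|W|/3$, and no edge between $W_1$ and $W_2$. Let $U_i=U\cap W_i$. Then $|U_i|\le3|U|/4$, and
\[
|N(U_1)|+|N(U_2)|\le|N(U)|+2|Z|,\qquad |U_1|+|U_2|\ge|U|-|Z|.
\]
So replacing $U$ by a suitable nonempty $U_i$ increases the ratio $|N(U)|/|U|$ by at most $O_t(|U|^{-1/2})$. Start with $U_0$ and repeat while $|U|>r$. The increases sum to $O_t(r^{-1/2})$, which is at most $\varepsilon/2$ for large $r$.
\end{proof}

We use tangles as defined in~\cite{GM10}. A graph of sufficiently large tree-width has a tangle $\mathcal T$ of any prescribed order $\theta$. For $X\subseteq V(G)$ let $\rk(X)$ be the least order of a separation $(A,B)\in\mathcal T$ with $X\subseteq V(A)$, or $\theta$ if there is none. This is the rank function of a matroid of rank $\theta$ on $V(G)$ \cite[(12.1)]{GM10}. The words {\em independent} and {\em closed} will refer to this matroid. Let $\partial X$ be the set of vertices of $X$ that have a neighbor outside $X$.
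\begin{itemize}
\item[(M)] If $\rk(X)<\theta/3$, then $\rk(X)=\rk(\partial X)$. If $X$ is also closed, then $|\partial X|=\rk(X)$.
\end{itemize}
Indeed, take $(A,B)\in\mathcal T$ of minimum order with $\partial X\subseteq V(A)$. Moving $X$ to the side of $A$ does not increase the order. The new separation is in $\mathcal T$, for otherwise $\rk(V(G))\le3\rk(X)$. If $X$ is closed, then its first side has vertex-set $X$, and so $\partial X$ lies in its separator.

We also need the rooted grid theorem of Marx, Seymour and Wollan~\cite[1.2]{MSW}.

\begin{theorem}\label{thm:rooted}
For all $1\le z\le n$ there is $\theta$ such that, if $\mathcal T$ has order at least $\theta$ and $Z$ is an independent set of size $z$, then $G$ has an $n\times n$ grid minor with the following properties. The first $z$ nodes of the first column each contain a vertex of $Z$, and the union of the nodes of any row has rank at least $n$.
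\end{theorem}

\begin{lemma}\label{lem:tangle}
For all $k,t,h\ge1$ there is $w$ such that every $k$-connected graph $G$ of tree-width at least $w$ with no $K_t$ minor has a $k$-frame of height $h$ as a minor.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(30k(k+2))$, and let $r$ be given by Lemma~\ref{lem:small}. The numbers of sets chosen below, and their ranks, are bounded in terms of $k,t,h$. We take a tangle whose order $\theta$ is sufficiently large in terms of these bounds.

If $P$ is closed and has bounded rank, then $V(G)-P$ has at least $\theta-\rk(P)$ vertices and only $\rk(P)$ neighbors. So by Lemma~\ref{lem:small} we can choose a long sequence of nonempty sets $U_i$ with $|U_i|\le r$ and $|N(U_i)|\le\varepsilon|U_i|$ such that, writing $W_i=U_i\cup N(U_i)$, each $U_i$ is disjoint from the closure of $W_1\cup\cdots\cup W_{i-1}$. By (M), $\rk(W_i)\le\varepsilon|U_i|$.

By Ramsey's theorem we may pass to a long subsequence in which the union of any $l$ of the sets $W_i$ has a rank $f(l)$ depending only on $l$. The differences $f(l+1)-f(l)$ lie between $1$ and $r$, and are non-increasing by submodularity. Hence for some $l$ they take a constant value $j$ on a stretch that starts at $l$ and is longer than any prescribed function of $l$. Let $P$ be the closure of the union of the first $l$ sets, and let $A=\partial P$, so that $|A|\le rl$. For $i$ in the stretch, let $P_i$ be the closure of $P\cup W_i$. The union of any $n$ of the sets $P_i$ has rank $|A|+jn$. By submodularity, $P_i\cap P_{i'}=P$ for $i\ne i'$.

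Each vertex of $A$ has a neighbor outside $P$, and this neighbor lies in at most one $P_i$. After discarding at most $|A|$ indices we therefore have $\partial P_i=A\cup Y_i$, where $Y_i\subseteq P_i-P$ and $|Y_i|=j$. Every component $K$ of $G[P_i-P]$ meets $Y_i$, since otherwise $\partial(P\cup V(K))\subseteq A$, contrary to (M) and the fact that $P$ is closed. Also $j\le\varepsilon|U_i|\le\varepsilon|P_i-P|$. So some component $K_i$ satisfies
\[
1\le|V(K_i)\cap Y_i|\le\varepsilon|V(K_i)|.
\]
Call $K_i$ a core and $V(K_i)\cap Y_i$ its base. We may assume, still with as many indices as we wish, that all bases have the same size $s$ and that all cores have the same set $I$ of neighbors in $A$. A vertex of $K_i$ outside the base has all its neighbors in $V(K_i)\cup I$. Since $G$ is $k$-connected and $P_i\ne V(G)$, such a vertex has a $(k-|I|)$-fan to the base within $K_i$. In particular, $s\ge k-|I|$.

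Let $P^*=\bigcup P_i$ and $Z=A\cup\bigcup Y_i$. Then $\partial P^*\subseteq Z$ and $|Z|=\rk(P^*)$, and so $Z$ is independent by (M). Apply Theorem~\ref{thm:rooted} with a grid much larger than $|Z|$. The nodes that avoid $Z$ form a connected set of rank greater than $\rk(P^*)$, and hence they avoid $P^*$. Each vertex of $Z$ is joined, within its own node, to the adjacent node of the second column by a path that has no other vertex in $Z$, and hence none in $P^*$. Thus $G$ has a minor consisting of $G[P^*]$, a disjoint large grid, and a matching from $Z$ to one side of the grid. This orders $Z$ along a line. Since the grid is large, we may replace it, as a minor, by any graph of bounded size drawn in a half-plane that has $Z$ on its boundary line in this order, with each vertex of $Z$ of degree at most one.

The bases of different cores may interleave along the line, and we now remove this difficulty. Let $y_i^1<\cdots<y_i^s$ be the base of $K_i$. By Ramsey's theorem we may assume that, for $i<i'$, the order of $y_i^a$ and $y_{i'}^{a'}$ depends only on $a$ and $a'$. For each $a<s$ there are then three possibilities: every $y_i^a$ precedes every $y_{i'}^{a+1}$; or $y_i^{a+1}<y_{i'}^a$ whenever $i<i'$; or $y_i^{a+1}<y_{i'}^a$ whenever $i>i'$. Cut the line at each $a$ of the first kind. In a resulting interval, the sequences $(y_i^a)_i$ are all increasing or all decreasing. If they increase and $a<a'$, then $y_i^{a'}<y^a_{i+a'-a}$, and hence $y_i^{a'}<y_{i'}^a$ for all $i<i'$. The decreasing case is symmetric. So within each interval the cores appear one after another, in increasing or decreasing order.

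Divide the cores into groups of $s$ consecutive cores, and call the first core of each group {\em principal}. To each base vertex $y$ of a principal core that lies outside the first interval, assign its own non-principal core of the same group. Join $y$ in the half-plane to a base vertex of that core in the same interval as $y$. The assignment can be chosen so that, for each group and interval, these edges are nested. Continue through the assigned core to one of its base vertices in the first interval. Now the bases of the principal cores are extended by disjoint paths to the first interval, where different groups do not interleave.

Above the first interval draw, for each group, a grid that forms with these paths (shortened to edges) a tube of width $s$ and length $k$ on the principal core. Let $q=\max\{0,\lfloor(k-|I|-7)/2\rfloor\}$. In each mouth, take the first $q$ vertices as entries, the next as the foot, and the following $q$ as exits. Join the exits of each tube to the entries of the next by nested edges, and draw $CT_h$ above the feet. By (T) this is a frame of width $q$ whose hubs are the vertices of $I$, and $|I|+2q\ge k-8$. If $q>0$, then its beads are rich by (R) and the choice of $\varepsilon$.
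\end{proof}

\section{Rich Beads}\label{sec:rich}

In this section we show that a rich bead allows two tokens to pass each other close to the root. We need the following consequence of the two paths theorem of Seymour~\cite{Sey} and Thomassen~\cite{Tho}.

\begin{theorem}\label{thm:2paths}
Let $s_1,t_1,s_2,t_2$ be distinct vertices of a graph that has no two disjoint paths joining $s_1$ to $t_1$ and $s_2$ to $t_2$. Then the graph can be made planar by deleting pairwise disjoint and pairwise non-adjacent sets, each of which has at most three neighbors and contains none of $s_1,t_1,s_2,t_2$.
\end{theorem}

The nested separations in the next proof play the role of the linear decomposition of a vortex in~\cite{GM9}.

\begin{lemma}\label{lem:rich}
Let $B$ be a rich bead in a frame of width $q\ge4$. Then there are disjoint paths $P_1,\ldots,P_q$ in $B$ from the entries to the exits, and a division of $B$ for these paths, such that one of the following holds.
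\begin{itemize}
\item[\rm(a)] In the contact graph, the root has degree at least two or has a neighbor of degree at least three.
\item[\rm(b)] The root is $1$, and $12$ and $23$ are edges of the contact graph. Moreover, $B\backslash(P_4\cup\cdots\cup P_q)$ has two disjoint paths, one from the entry of $P_2$ to the exit of $P_3$ and one from the entry of $P_3$ to the exit of $P_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be as in the definition of a rich bead. Choose $P_1,\ldots,P_q$ avoiding the foot so that the vertex-set $R$ of the component of $B\backslash(P_1\cup\cdots\cup P_q)$ containing the foot is as large as possible. Say that two of these paths {\em touch} if they are joined by a path with no internal vertex in $P_1\cup\cdots\cup P_q$. The graph of this relation is connected. For any $i$, we obtain a division by giving each component of $B\backslash(P_1\cup\cdots\cup P_q)$ to $P_i$ if it has a neighbor there, and to any adjacent path otherwise. In its contact graph, $i$ is adjacent to the indices of all paths that touch $P_i$.

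Assume that (a) cannot be achieved. Then a path with a neighbor in $R$ touches only one other path. Since $q\ge3$, only one path has a neighbor in $R$, say $P_1$. We may number the paths so that $P_1$ touches only $P_2$, and $P_2$ touches only $P_1$ and $P_3$. Consequently,
\begin{itemize}
\item[$(**)$] every path from $R\cup V(P_1)$ to $P_4\cup\cdots\cup P_q$ meets both $P_2$ and $P_3$.
\end{itemize}
Every division satisfies the first sentence of (b), and it remains to find the two paths. Let $v_1,\ldots,v_n$ be the vertices of $N(R)$ in order along $P_1$, and let $W=R\cup N(R)$.

\begin{claim}\label{cl:dense}
We have $|V(B)|\le q|W|+|Z|$. All but at most $3|Z|+2$ vertices of $W$ lie outside $Z$ and have at least seven neighbors in $W$.
\end{claim}

\noindent
By the choice of $R$, every set of $q$ disjoint paths from the entries to the exits in $B\backslash R$ uses $v_i$. By Menger's theorem, $B\backslash R$ has a separation, with sides $A_i\supseteq{}$entries and $A_i'\supseteq{}$exits, whose separator $X_i=A_i\cap A_i'$ has size $q$ and contains $v_i$. It has exactly one vertex on each $P_j$. By submodularity we may replace $(A_i,A_i')$ by $(A_1\cup\cdots\cup A_i,\ A_1'\cap\cdots\cap A_i')$, and so we may assume that the separations are nested. Let $X_0=A_0$ be the set of entries, and let $X_{n+1}=A'_{n+1}$ be the set of exits.

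A vertex outside $R\cup X_0\cup\cdots\cup X_{n+1}$ lies in $V(B)-(R\cup A_i\cup A'_{i+1})$ for some $0\le i\le n$. This set contains no terminal and has all its neighbors in $X_i\cup X_{i+1}$. So the vertex has no $(2q+1)$-fan to the terminals, and it belongs to $Z$. Hence $|V(B)|\le|R|+qn+|Z|$, which gives the first assertion.

For $1<i<n$ let $K_i=V(B)-(R\cup A_{i-1}\cup A'_{i+1})$. Then $v_i$ is the only vertex of $N(R)$ in $K_i$. So every neighbor of $K_i$ is in $X_{i-1}\cup X_{i+1}$ or is a neighbor of $v_i$ in $R$. If $K_i\cap Z=\emptyset$, then the $(2q+7)$-fan from $v_i$ to $Z$ shows that $v_i$ has at least seven neighbors in $R$. No vertex lies in more than two of the sets $K_i$, and so this accounts for all but $2|Z|+2$ vertices of $N(R)$. Finally, every vertex of $R-Z$ has degree at least seven, and all its neighbors are in $W$. This proves the claim.
\medskip

Suppose that the two paths in (b) do not exist. Apply Theorem~\ref{thm:2paths} to $B'=B\backslash(P_4\cup\cdots\cup P_q)$, and let $Q$ be one of the deleted sets. We show that $Q\cap W\subseteq Z$. If $P_2$ or $P_3$ meets $Q$, then it contains two neighbors of $Q$, and so one of these two paths avoids $Q$. By $(**)$, the component of $B[Q]$ containing a vertex $v\in W$ has no neighbor in $P_4\cup\cdots\cup P_q$. Hence it has at most three neighbors in $B$, and it contains none of the four ends of $P_2$ and $P_3$. So $v$ has no fan to all the terminals, and $v\in Z$.

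Thus at most $3|Z|$ edges join a deleted vertex of $W$ to an undeleted one, and no vertex of $W-Z$ is deleted. The undeleted vertices of $W$ induce a planar graph. By summing its degrees and using Claim~\ref{cl:dense} we get
\[
7(|W|-3|Z|-2)-3|Z|\le6|W|,
\]
that is, $|W|\le24|Z|+14$. Since $|Z|\ge9$, the claim gives $|V(B)|<30q|Z|$, contrary to the definition of a rich bead.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

It remains to find the graphs $U_h(c,d)$ in frames with rich beads.

\begin{lemma}\label{lem:sort}
For all $q\ge4$ and $h\ge2$ there is $h'$ such that every frame of width $q$ with $c$ hubs, crown $CT_{h'}$ and rich beads has a $U_h(c,q-3)$ minor.
\end{lemma}

\begin{proof}
Reroute the strands in every bead, and divide it, as in Lemma~\ref{lem:rich}. The sets of entries and exits are unchanged, and so we still have a frame. By Lemma~\ref{lem:ramsey} we may assume that all beads have the same type $(\Gamma,\alpha)$ and the same outcome, and that in outcome (b) the same strands play the roles of $P_1,P_2,P_3$. As in the proof of Lemma~\ref{lem:play}, we may choose the crown to be any pattern that depends only on $h$ and these data. We use plays with $\alpha'=\alpha$.

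In outcome (b) we discard strand $1$ and merge parts $1$ and $2$ of every division. Then $\Gamma$ has $q-1$ vertices, $\alpha=2$, and $3$ is a neighbor of $\alpha$. There is also a new kind of step, which exchanges the tokens at $2$ and $3$. In its bead these two tokens receive the two paths of (b), and every other token on $\Gamma$ receives only its strand.

In outcome (a), let $\beta$ be $\alpha$ or a neighbor of $\alpha$, chosen to have two neighbors $\beta_1,\beta_2$ different from $\alpha$. List $V(\Gamma)$ so that all initial segments are connected. The list should begin with $\alpha,\beta,\beta_1,\beta_2$ (without repetition) in outcome (a), and with $2,3$ in outcome (b). To {\em park} a token is to pop it and slide it to the last vacant vertex of the list. Parked tokens can be pushed back in the reverse order.

Let $d=q-3$, and use tokens $0,1,\ldots,d$. We claim that, when all of them are on the stack, they can be rearranged in any order. It suffices to exchange two consecutive tokens. Park the tokens above them, of which there are at most $q-4$. In outcome (a), pop the two tokens, moving the first to $\beta_1$ and the second to $\beta_2$, and then push the first one before the second. In outcome (b), pop them to $3$ and $2$, exchange them, and push them back. Finally return the parked tokens. This proves the claim.

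Consequently there is a play, which we call a block, with the following properties. It starts and ends in the same position, with token $0$ at $\alpha$ and the others parked. Its first step is a wait. For each $i\ge1$, tokens $0$ and $i$ sit at adjacent vertices during some wait. During some other wait, token $0$ is alone on $\Gamma$.

Let $F$ be the pattern consisting of $CT_h$ beneath $d$ nested edges. Play one block for each foot of $F$, placing the foot in the first bead of the block. Contract the trace of each token in each block to a vertex. Tokens $1,\ldots,d$ yield $d$ disjoint paths. The $x$th trace of token $0$ becomes the $x$th foot of $F$, and it is adjacent to all hubs and to the $x$th vertex of each path. Use the $i$th nested edge to close the $i$th path into a cycle, and shorten the cycles. The result contains $U_h(c,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
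Choose $t$ such that $K_t$ contains $U_h(k,0)$. Let $h'\ge h$ satisfy Lemma~\ref{lem:sort} for all $q$ with $4\le q\le k+14$. Let $w$ be given by Lemma~\ref{lem:tangle} for $k+14,t,h'$, and let $p$ be given by Lemma~\ref{lem:frame} for $k+14,w,h'$.

Let $G$ be $(k+14)$-connected with path-width at least $p$. We may assume that $G$ has no $K_t$ minor. By Lemma~\ref{lem:tangle}, or by Lemma~\ref{lem:frame}(ii) with $S=V(G)$, it has a $(k+14)$-frame of height $h'$ as a minor. Let this frame have width $q$ and $c$ hubs, so that $c+2q\ge k+6$. If $q\le3$, then $c\ge k$, and contracting the beads gives a $U_h(k,0)$ minor. Otherwise Lemma~\ref{lem:sort} gives a $U_h(c,d)$ minor with $d=q-3$, and $c+2d\ge k$. Deleting one of the $c$ vertices, or contracting one of the $d$ cycles to a vertex, reduces $c+2d$ by exactly one. So we can arrange that $c+2d=k$.
\end{proof}

\end{document}
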